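\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title{Efficient Covert Communication Without a Noise Advantage:\\ The Memory Threshold of the Warden}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice wants to send a message to Bob over $n$ uses of a noisy channel without a warden, Willie, noticing. The known efficient and unconditionally covert codes need either a warden whose channel is noisier than Bob's, or a secret key of order $\sqrt n$ bits. We show that neither is needed once Willie can store only a small constant fraction of what he hears, even if his computation is unlimited. Suppose that the key has $K$ bits and Bob has $B\ge n^{1/2+\epsilon}$ bits of memory. On binary-input memoryless channels, we give polynomial-time codes that achieve a fraction $1-\epsilon$ of the covert capacity with unlimited key, for every message, against all wardens with $c\min\{n,2^KB\}$ bits of memory. Willie's channel may be better than Bob's by any fixed amount. In particular, $\frac12\log n$ key bits suffice against a warden with nearly the square of Bob's memory, and no key is needed if Bob can store the whole block. The threshold is tight up to a constant factor: if Bob's channel is strictly degraded, a warden with a constant factor more memory limits every code to $O(K+1)$ message bits. No computational assumption is used.
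\end{abstract}

\section{Introduction}
A transmitter Alice is either silent or sending a message to a receiver Bob. A warden Willie listens through a channel of his own and tries to tell which is the case. Alice's communication is \emph{reliable} if Bob recovers the message, and \emph{covert} if Willie can do little better than guess. We are interested in the case least favourable to Alice, in which Willie hears her better than Bob does and she shares almost no secret with Bob.

Bash, Goeckel and Towsley~\cite{BGT} found that $\Theta(\sqrt n)$ bits can be sent covertly in $n$ channel uses, given a long secret key. Che, Bakshi and Jaggi~\cite{CBJ} removed the key when Bob has a binary symmetric channel BSC($p$) and Willie has a BSC($q$) with $q>p$. The optimal coefficient of $\sqrt n$, called the covert capacity, was determined in~\cite{WWZ,Bloch,TB}, and the second-order term in~\cite{TB,ZZL}. Zhang, Bakshi and Jaggi~\cite{ZBJ}, whose work is our starting point, gave the first polynomial-time covert codes, again for $q>p$. Kadampot, Tahmasbi and Bloch~\cite{KTB} later reached the covert capacity of binary-input channels with low complexity, using polar codes and pulse-position modulation~\cite{BG}.

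These results share a limitation. If Willie has the better channel, they require a key at least proportional to the message, and against an unrestricted warden this is unavoidable~\cite{Bloch}. Yet Alice seldom controls where Willie places his antenna. The known remedies bring in further resources, such as channel state information~\cite{LWKW} or an overt public channel~\cite{TBkey}, or they expand the key under a computational assumption~\cite{AS}.

We instead bound Willie's \emph{memory}, as in Maurer's bounded-storage model~\cite{Maurer,Vadhan} and its streaming versions~\cite{Raz,DQW}. Protocols in that model hide the content of a message by openly broadcasting more random bits than the adversary can store. A covert transmitter cannot do so. The closest result we know is the construction by Ghentiyala and Guruswami~\cite{GG} of keyed pseudorandom codes against space-bounded adversaries. Those codewords resemble uniform strings, whereas ours must resemble silence. To our knowledge, covert capacity has not been studied under a memory bound.

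We determine, up to a constant factor, how much memory a better-placed warden needs in order to prevent covert communication. With a key of $K=o(\sqrt n)$ bits and a receiver memory of $B\ge n^{1/2+\epsilon}$ bits, the answer is $\min\{n,2^KB\}$. Below this threshold, polynomial-time codes approach the full covert capacity. Above it, the covert capacity is zero.

Section~\ref{sec:int} gives the intuition. Sections~\ref{sec:model} and~\ref{sec:main} state the model and the results. Section~\ref{sec:code} describes the code, and Section~\ref{sec:def} the distributions used to analyze it. Covertness, reliability and the converse are proved in Sections~\ref{sec:cov}, \ref{sec:rel} and~\ref{sec:conv}. Section~\ref{sec:end} lists what remains open.

\section{Intuition}\label{sec:int}
\subsection{Challenges}
A covert codeword has about $\sqrt n$ ones, which we call \emph{pulses}. It is tempting to derive their positions from a short key by a pseudorandom generator for bounded space. This fails. A warden who records $cn$ consecutive slots has captured on the order of $\sqrt n$ pulses, and he can try every key against them. Alice must therefore keep injecting fresh randomness, and Bob must be able to follow it.

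This leads to a second difficulty. To look random to Willie, the pulses need more entropy than his channel reveals about them. To be decodable, they need less entropy than Bob's channel reveals. When Willie's channel is the better one, these demands appear to conflict.

Finally, we want Bob to have far less memory than Willie. His only advantage is then a key of logarithmic length.

\subsection{Our approach}
The conflict is resolved by reusing entropy. We divide time into a constant number of segments, each too long for Willie to store. The pulses are divided into \emph{strands} of $O(\log n)$ pulses each. In every segment, a strand is driven by a hidden state with enough entropy to make its pulses look uniformly placed. Pulses are sparse, so almost everything Willie stores is noise, and he carries little information about the state into the next segment. A small random step then makes the state uniform again from his point of view. Recycling randomness in this way is the idea of Nisan and Zuckerman~\cite{NZ} and of Impagliazzo, Nisan and Wigderson~\cite{INW}. Their seed is longer than the adversary's memory. Here the channel noise allows the state to be exponentially shorter than that memory. A receiver who keeps all the segments pays for the state only once, and decodes each strand by exhaustive search. Logarithmically many pulses per searched block is also what makes the code of~\cite{ZBJ} efficient.

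To reduce Bob's memory, we run this keyless code on a small set of slots selected by the key. Willie does not know the set, so only a proportional share of his information concerns it. A direct-sum and compression argument, in the style of communication complexity~\cite{CSWY,HJMR}, turns him into a warden with a proportionally smaller memory. One such phase delivers polynomially more bits than it uses as key. A constant number of phases, each carrying the key of the next, therefore leads from $O(\log n)$ bits to $\Theta(\sqrt n)$ bits.

\section{Model}\label{sec:model}
Logarithms are to base two, $\V$ is variational distance, and $\bar\Phi$ is the upper tail of the standard Gaussian distribution. Asymptotic notation refers to $n\to\infty$, with the channels, $\epsilon$ and $\delta$ fixed.

A \emph{device with memory $S$} reads its input once, in order, and keeps a state of $S$ bits between symbols. Its updates may be randomized, may depend on time, and may require any amount of computation. Its output is determined by its final state.

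\noindent\textbf{Channel model:} In each of $n$ slots Alice sends $x\in\{0,1\}$, where $0$ is silence. Bob's output has law $P_x$ on a finite set $\mathcal Y$, and Willie's has law $Q_x$ on a finite set $\mathcal Z$. The channels are memoryless. We assume that $P_0$ and $Q_0$ have full support, that $P_1\ne P_0$, and that $Q_1\ne Q_0$. \emph{No relation between the two channels is assumed.} Any pair BSC($p$), BSC($q$) with $p,q\in(0,\frac12)$ qualifies.

\noindent\textbf{Encoder:} Alice and Bob share a uniform key of $K\ge0$ bits. A silent Alice sends zeros. Otherwise she encodes a message $M\in\MM$, independent of the key, using the key and private randomness.

\noindent\textbf{Decoder:} Bob is a device with memory $B$, whose updates and output may depend on the key. He outputs a message or the symbol $\perp$ for silence. The error probability $P_{\rm err}$ is the larger of two quantities: the probability that he fails to output a uniformly chosen message, and the probability that he fails to output $\perp$ when Alice is silent.

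\noindent\textbf{Estimator:} Willie is a device with memory $S$. He knows the code, but not the key or Alice's private randomness. For $\delta\in(0,1)$, the code is \emph{$(\delta,S)$-covert} if, for every such device and \emph{every fixed message}, the probabilities of false alarm and missed detection sum to at least $1-\delta$.

\section{Main Result}\label{sec:main}
Let $\ell_P=P_1/P_0$ and $\ell_Q=Q_1/Q_0$, and let $L$ be the largest value taken by either function. Define
\[
D=\E_{P_1}\log\ell_P,\qquad \chi=\E_{Q_0}(\ell_Q-1)^2,\qquad
\Gamma=\frac{2}{\sqrt\chi}\,\bar\Phi^{-1}\Big(\frac{1-\delta}{2}\Big),\qquad C=\Gamma D .
\]
With unlimited key and no memory bounds, the largest message has $(C+o(1))\sqrt n$ bits~\cite{TB}.

\begin{theorem}\label{thm:main}
For every pair of channels, every $\delta\in(0,1)$ and every $\epsilon\in(0,\frac12)$, there is $c>0$ such that the following holds for all large $n$. Let $K\ge0$, $B\ge n^{1/2+\epsilon}$ and
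\[
S\le c\,\min\{n,\,2^KB\}.
\]
Then there is a code with at most $K$ key bits and decoder memory $B$ that has these properties:
\begin{enumerate}
\item It carries $\log|\MM|\ge(1-\epsilon)C\sqrt n$ bits.
\item Its error probability is at most $n^{-4}$.
\item It is $(\delta,S)$-covert.
\item For any two messages, the final states of a warden with memory $S$ are within variational distance $\epsilon$.
\item It has a public description of $O(\sqrt n)$ bits, given which encoding and decoding take time polynomial in $n$. The bound $B$ includes Bob's work space.
\end{enumerate}
\end{theorem}

We call Bob's channel \emph{strictly degraded} if it is Willie's channel followed by a channel whose transition probabilities are all positive. For BSCs this means $q<p$.

\begin{theorem}\label{thm:conv}
Consider any sequence of $(\delta,S)$-covert codes with $K$ key bits, decoder memory $B$ and $P_{\rm err}\to0$.
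\begin{enumerate}
\item If $S\ge|\mathcal Z|\lceil\log(n+1)\rceil$, then $\log|\MM|\le(C+o(1))\sqrt n$.
\item If Bob's channel is strictly degraded and $S\ge\min\{n\lceil\log|\mathcal Z|\rceil,\,2^{K+1}B\}$, then $\log|\MM|=O(K+1)$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\caption{Efficient codes carrying $\Theta(\sqrt n)$ covert bits over BSCs}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Channels & Key bits & Bob's memory & Willie's memory\\ \hline
\cite{ZBJ} & $q>p$ & $0$ & polynomial & unlimited\\ \hline
\cite{KTB} & $q<p$ & $\Theta(\sqrt n)$ & polynomial & unlimited\\ \hline
Theorem~\ref{thm:main} & any $p,q$ & $0$ & $n$ & $cn$\\ \hline
Theorem~\ref{thm:main} & any $p,q$ & $\lceil(\frac12-\epsilon)\log n\rceil$ & $n^{1/2+\epsilon}$ & $cn$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
a) For $q<p$, the key length in the last row is optimal up to an additive constant, by Theorem~\ref{thm:conv}.

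b) Since Bob ends up holding the message, he needs memory $\Omega(\sqrt n)$. The hypothesis on $B$ is within a factor $O(n^\epsilon)$ of this.

c) The proof uses Willie's memory bound only at a constant number of instants, the ends of the segments. Between them he may store everything.

d) The constant $c$ and the degree of the polynomial running time depend on the channels and on $\epsilon$, and $c$ also depends on $\delta$. We have not optimized them.
\end{remark}

\section{Code Design and Computational Complexity}\label{sec:code}
By decreasing $\epsilon$, we may assume that $1/\epsilon\ge3$ is an integer, and it is enough to obtain $1-2\epsilon$ in Property 1. Put $\eta=\epsilon D/6$, and choose $\lambda\in(0,1)$ with
\begin{equation}\label{eq:lambda}
1+2\lambda L^2\le2^\eta .
\end{equation}
For each power of four $F$, there is an explicit $d$-regular multigraph on $F$ vertices whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value. Here $d$ is a power of two that depends only on $\lambda$. A power of the Margulis--Gabber--Galil graph will do~\cite[Section~8]{HLW}. Set
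\[
A=\lceil D+\log(1+\chi)+\log d+1\rceil,\qquad J=\lceil A/\eta\rceil+1 .
\]
Let $a\ge\max\{6,6/\eta\}$ be a constant, large enough for one application of Hoeffding's inequality in Section~\ref{sec:rel}.

\subsection{Parameters of the inner code}
The inner code uses no key. It has a length $T\le n$, divisible by $J$, and a nominal number of pulses $w$, with
\begin{equation}\label{eq:range}
\log^2n\le w\le T/\log^3n .
\end{equation}
Let $F$ be the largest power of four not exceeding $T/(J\lceil a\log n\rceil)$, and put
\[
m=\lfloor T/(JF)\rfloor,\qquad N=\lfloor wF/T\rfloor,\qquad \rho=1-e^{-N/F},\qquad k=Am .
\]
Then $a\log n\le m=O(\log n)$, $F/m\to\infty$ and $N\to\infty$. Consequently
\begin{equation}\label{eq:par}
JmF=(1-o(1))T,\qquad JmN=(1-o(1))w,\qquad \rho\le N/F\le w/T .
\end{equation}
The $T$ slots form $J$ consecutive \emph{segments} of equal length. Each segment contains $m$ disjoint \emph{frames} of $F$ slots, and possibly some unframed slots. We identify the slots of a frame, and the vertices of the graph, with $\GF(F)$.

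We need two explicit maps. The first, $g=(g_1,\dots,g_m):\GF(2^k)\to\GF(F)^m$, selects one slot in each frame. Let
\[
t_0=\big\lceil(m\log(1+\chi)+4\log n)/\log F\big\rceil .
\]
From the bits of $x$, read off a walk $v_1,\dots,v_m$ in the graph and a polynomial $f$ of degree less than $t_0$ over $\GF(F)$. This takes at most $m\log d+m\log(1+\chi)+6\log n\le k$ bits, and the rest are ignored. Set $g_t(x)=v_t+f(e_t)$, where $e_1,\dots,e_m$ are fixed distinct field elements. For uniform $x$, this map has two properties.
\begin{itemize}
\item[(G1)] For functions $h_1,\dots,h_m:\GF(F)\to[0,h_{\max}]$ whose $mF$ values have average $\bar h$,
\[
\E_x\prod_{t=1}^m h_t(g_t(x))\le(\bar h+\lambda h_{\max})^m .
\]
\item[(G2)] Any $t_0$ or fewer of the coordinates $g_t(x)$ are independent and uniform.
\end{itemize}
Property (G2) comes from the polynomial. Property (G1) is a standard bound for expander walks, proved in the Appendix.

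The second map, $G:\{0,1\}^{2\lceil\eta m\rceil}\to\GF(2^k)$, is the small-bias generator of~\cite{AGHP}. For uniform $E$, every nontrivial additive character has mean at most $k2^{-\eta m}$ in absolute value at $G(E)$.

\subsection{Inner encoder and inner decoder}
The public description consists of elements $\alpha_{ij}\ne0$, $\beta_{ij}$ and $\gamma_{ij}$ of $\GF(2^k)$, for each strand $i\le N$ and segment $j\le J$. They are chosen in Section~\ref{sec:rel}.

The message consists of pieces $M_{ij}$ of $\lfloor(D-5\eta)m\rfloor$ bits each, viewed as elements of $\GF(2^k)$. By~\eqref{eq:par}, it has at least $(1-\epsilon)Dw$ bits.

For each strand, Alice privately draws a uniform $\xi_{i1}\in\GF(2^k)$ and sets
\begin{equation}\label{eq:chain}
\xi_{i,j+1}=\xi_{ij}+G(E_{ij}),
\end{equation}
where the $E_{ij}$ are independent and uniform. In frame $t$ of segment $j$, strand $i$ marks the slot
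\[
g_t(\alpha_{ij}\xi_{ij}+\beta_{ij}M_{ij}+\gamma_{ij}).
\]
Alice sends $1$ in every marked slot, $0$ in the other framed slots, and independent Bernoulli($\rho$) bits in the unframed slots.

Bob decodes each strand $i$ separately. A pair $(x,\mu)$, consisting of a state and a message piece, \emph{passes} in segment $j$ if the product of $\ell_P$ over his outputs in the $m$ slots $g(\alpha_{ij}x+\beta_{ij}\mu+\gamma_{ij})$ is at least $2^{(D-\eta)m}$. A \emph{path} is a sequence $(x_j,\mu_j)_{j\le J}$ in which every $x_{j+1}-x_j$ lies in the range of $G$. If each strand has exactly one path whose pairs all pass, Bob outputs the corresponding message pieces. Otherwise he outputs $\perp$.

\subsection{Placing the inner code with a key}
A \emph{phase} with parameters $(R,\kappa,s)$, where $J$ divides $s$, occupies $2^\kappa Rs$ consecutive slots. It is divided into $J$ consecutive segments of equal length. Its slots are also partitioned publicly into $R$ \emph{regions}, and each region into $2^\kappa$ \emph{classes} of $s$ slots. Every class has $s/J$ slots in each segment.

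The key $U$ of the phase has $R\kappa$ bits and selects one class in each region. Alice runs the inner code of length $T=Rs$ on the selected slots and sends $0$ elsewhere. Bob stores only the selected slots. The phase thus has length $2^\kappa T$, and segment $j$ of the inner code lies in segment $j$ of the phase.

\subsection{The sequence of phases}
Let $b=n^{\epsilon/4}$ and $\nu=2/\epsilon-2$, so that $b^{\nu+2}=\sqrt n$. There are phases $0,1,\dots,\nu$. Each phase $i<\nu$ is allotted $n_i=\lfloor\epsilon n/\nu\rfloor$ slots and has $w_i=\lfloor b^{i+2}\rfloor$. The last phase is allotted $n_\nu=\lfloor(1-\epsilon)n\rfloor$ slots and has $w_\nu=\lfloor(1-\epsilon)\Gamma\sqrt n\rfloor$. Unused slots are silent.

Phase $0$ uses the shared key. It has $R_0=1$. Its class size $s_0=T_0$ is the largest multiple of $J$ not exceeding $\min\{n_0,\,B/(2\lceil\log|\mathcal Y|\rceil)\}$, and
\[
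\kappa_0=\min\{K,\lfloor\log(n_0/T_0)\rfloor\}.
\]
For $1\le i\le\nu$, take
\[
s_i=J\lceil b^5\rceil,\qquad \kappa_i=\lfloor\log(n_i/b^{i+5})\rfloor,\qquad R_i=\lfloor n_i/(2^{\kappa_i}s_i)\rfloor .
\]
For these phases, $R_i=\Theta(b^i)$ and $T_i=\Theta(b^{i+5})$, and the length is $(1-o(1))n_i$. Also $\rho_i^2s_i=O(1/b)$, while $\rho_0^2s_0\le b^4/T_0\to0$. Hence every phase satisfies~\eqref{eq:range} and
\begin{equation}\label{eq:phase}
\rho^2s\to0,\qquad \kappa+1=o(s),\qquad 2^\kappa T=\Omega(\min\{n,2^KB\}).
\end{equation}

In phase $i<\nu$, Alice sends a fresh uniformly random inner message. A prefix of it is the key of phase $i+1$. The message is long enough, since that key has $O(b^{i+1}\log n)=o(w_i)$ bits. The last phase carries $M$, which has at least $(1-\epsilon)Dw_\nu\ge(1-2\epsilon)C\sqrt n$ bits. This gives Property 1. Bob decodes the phases in order, and outputs $\perp$ if any of them does.

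\subsection{Space complexity and computational complexity}
The coefficients of an inner code take $3NJk=O(w)$ bits, so the whole description takes $O(\sqrt n)$ bits. The maps $g$ and $G$ are computable in time polylogarithmic in $n$. A strand has $2^{O(m)}=n^{O(1)}$ paths, which Bob enumerates in polylogarithmic work space. During a phase he stores $T$ outputs. These take at most $B/2$ bits, by the choice of $T_0$ and because $T_i=O(n^{1/2+3\epsilon/4})$ for $i\ge1$. Keys and decoded messages take $O(\sqrt n)=o(B)$ further bits. This proves Property 5.

\section{Definitions and Probability Distributions of Interest}\label{sec:def}
\noindent\textbf{Observers:} Consider a block of Willie's outputs with segments $Z_1,\dots,Z_J$. An \emph{observer with memory $S$} starts in a fixed state and computes $\sigma_j=\psi_j(\sigma_{j-1},Z_j)$, where the maps $\psi_j$ are arbitrary and each takes at most $2^S$ values. A device with memory $S$ becomes an observer once its random choices are fixed. By convexity, a variational distance bound for all observers also holds for randomized ones.

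\noindent\textbf{Backgrounds:} Fix the pulses in a segment other than those of one strand, and call them the \emph{background}. Let $\pi$ be the product law of Willie's output when only the background is sent. For a slot $y$, let $\ell_y=1$ if the background has a pulse there, and otherwise let $\ell_y$ be $\ell_Q$ evaluated at the output in $y$. Under $\pi$, the $\ell_y$ are independent, lie in $[0,L]$, and have mean $1$ and variance at most $\chi$. Adding the pulses $g(x)$ multiplies $\pi$ by the likelihood ratio
\[
\Lambda_x=\prod_{t=1}^m\ell_{(t,g_t(x))},
\]
where $(t,v)$ denotes slot $v$ of frame $t$.

\noindent\textbf{Ideal distributions:} Let $Q_\rho=(1-\rho)Q_0+\rho Q_1$. The \emph{ideal} version of the inner code sends independent Bernoulli($\rho$) bits, so that Willie sees $Q_\rho^{\otimes T}$. The ideal version of a phase does the same on the slots selected by a uniform key. Let $Q_{\rm ideal}$ be Willie's output law when all phases are ideal and their keys are independent. It does not depend on the message.

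\section{Proof of Covertness}\label{sec:cov}
We compare the code with $Q_{\rm ideal}$ using the memory bound, and then compare $Q_{\rm ideal}$ with silence without it. Everything in this section holds for every choice of the public coefficients. The $o(1)$ terms are uniform over coefficients, messages and observers.

\begin{lemma}\label{lem:inner}
Let $c_0=\lambda^2/(2J)$. For every message and every observer with memory $c_0T$, the final states under the inner code and under its ideal version are within variational distance $o(1)$.
\end{lemma}

\begin{lemma}\label{lem:phase}
Let $\tau>0$ and $c_1=\tau c_0/(4J)$, and let $n$ be large. Consider any phase, with a uniform key and any fixed message, and any observer with memory $S\le c_12^\kappa T$. The final states under the phase and under its ideal version are within variational distance $\tau$.
\end{lemma}

\begin{lemma}\label{lem:ideal}
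$\V(Q_{\rm ideal},Q_0^{\otimes n})\le\delta'+o(1)$, where $\delta'=1-2\bar\Phi\big(\frac12\Gamma\sqrt{\chi(1-\epsilon)}\big)<\delta$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:inner}}
The first claim shows that one step of~\eqref{eq:chain} removes what the observer has learned about a strand, although his memory may be exponentially longer than the step.

\begin{claim}\label{cl:refresh}
Fix a background and a bijection $\phi$ of $\GF(2^k)$. Let $\xi$ be uniform, and let $Z$ be Willie's output in a segment with the additional pulses $g(\phi(\xi))$. Let $\sigma=\psi(Z)$ take at most $2^{c_0T}$ values. If $E$ and $\xi'\in\GF(2^k)$ are uniform and independent of everything else, then the laws of $(\sigma,\xi+G(E))$ and $(\sigma,\xi')$ are within variational distance $n^{-2}$.
\end{claim}
\begin{proof}
Write $\pi(\sigma)$ for the probability of a state under $\pi$, and let $h_\sigma(x)=\E_\pi[\Lambda_{\phi(x)}\mid\sigma]$. The joint probability of $(\sigma,x)$ is $2^{-k}\pi(\sigma)h_\sigma(x)$. Adding $G(E)$ preserves the mean of $h_\sigma$ and multiplies each other Fourier coefficient by a number of modulus at most $k2^{-\eta m}$. By Parseval's identity and the Cauchy--Schwarz inequality, the distance in question is at most
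\begin{equation}\label{eq:bias}
k2^{-\eta m}\Big(\sum_\sigma\pi(\sigma)\,\E_xh_\sigma(x)^2\Big)^{1/2}.
\end{equation}

Draw $\sigma$ under $\pi$, and then draw $Z'$ and $Z''$ independently from $\pi(\cdot\mid\sigma)$. Since $\phi$ is a bijection, the sum in~\eqref{eq:bias} equals the expectation of $\E_x\Lambda_x(Z')\Lambda_x(Z'')$. Let $u$ be the average of $\ell_y(Z')\ell_y(Z'')$ over the $mF$ framed slots. By (G1),
\begin{equation}\label{eq:walk}
\E_x\Lambda_x(Z')\Lambda_x(Z'')\le\min\{(u+\lambda L^2)^m,\,L^{2m}\}.
\end{equation}

Under $\pi\otimes\pi$, the variable $u$ is an average of $mF$ independent variables in $[0,L^2]$ with mean $1$. By Hoeffding's inequality, it exceeds $1+\lambda L^2$ with probability at most $e^{-2\lambda^2mF}$. The actual law of $(Z',Z'')$ has density
\[
\mathbf 1\{\psi(Z')=\psi(Z'')\}\big/\pi(\psi(Z'))
\]
with respect to $\pi\otimes\pi$. The second moment of this density is the number of states of positive probability. By~\eqref{eq:par}, that number is at most $2^{c_0T}\le2^{\lambda^2mF}$. The Cauchy--Schwarz inequality gives
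\[
\PP(u>1+\lambda L^2)\le\big(2^{\lambda^2mF}e^{-2\lambda^2mF}\big)^{1/2}\le e^{-\lambda^2mF/2}.
\]
By~\eqref{eq:lambda} and~\eqref{eq:walk}, the sum in~\eqref{eq:bias} is at most $2^{\eta m}+L^{2m}e^{-\lambda^2mF/2}$. This is at most $2^{\eta m}+1$, since $F\to\infty$. Thus~\eqref{eq:bias} is at most $2k2^{-\eta m/2}\le2kn^{-3}\le n^{-2}$.
\end{proof}

\begin{claim}\label{cl:pattern}
Fix a background. Willie's output with the additional pulses $g(x)$, for uniform $x$, is within variational distance $n^{-2}$ of his output with one independent, uniformly placed additional pulse in each frame.
\end{claim}
\begin{proof}
Expand both likelihood ratios in the variables $\ell_y-1$. Their difference is
\[
\sum_{\mathcal A\subseteq\{1,\dots,m\}}\ \sum_{v\in\GF(F)^{\mathcal A}}\Big(\PP\big(g_{\mathcal A}(x)=v\big)-F^{-|\mathcal A|}\Big)\prod_{t\in\mathcal A}(\ell_{(t,v_t)}-1).
\]
The products are orthogonal under $\pi$, and each has second moment at most $\chi^{|\mathcal A|}$. By (G2), the coefficients vanish when $|\mathcal A|\le t_0$. For a larger $\mathcal A$, their squares sum to at most $\max_v\PP(g_{\mathcal A}(x)=v)\le F^{-t_0}$. The difference therefore has second moment at most $(1+\chi)^mF^{-t_0}\le n^{-4}$.
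\end{proof}

We now replace the strands one at a time. Fix a strand, and condition on all other pulses, which are independent of it. In hybrid $j$, its states $\xi_1,\dots,\xi_j$ are independent and uniform, and the later ones follow~\eqref{eq:chain}. Hybrid $1$ is the real strand.

In hybrids $j$ and $j+1$, the observer's state $\sigma_{j-1}$ is independent of $\xi_j$. Condition on $\sigma_{j-1}$ and apply Claim~\ref{cl:refresh}. This shows that the laws of $(\sigma_j,\xi_{j+1})$ in the two hybrids are within $n^{-2}$. In both hybrids, the final state is obtained from this pair by the same random map. So passing to hybrid $J$ costs at most $Jn^{-2}$. Claim~\ref{cl:pattern}, applied in each segment, then replaces the strand by independent uniform pulses at a further cost of $Jn^{-2}$. Treating all $N\le n$ strands costs at most $2J/n$.

Each frame now has $N$ independent uniform marks. If the number of marks were Poisson with mean $N$, the inputs would be independent Bernoulli($\rho$) bits. Adding one uniform mark to any fixed configuration has likelihood ratio $F^{-1}\sum_y\ell_y$, whose variance is at most $\chi/F$. It therefore changes the output by at most $\sqrt{\chi/F}$ in variational distance. The Poisson variable differs from $N$ by at most $\sqrt N$ in expectation. Summing over the $Jm$ frames, this last replacement costs at most
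\[
Jm\sqrt{\chi N/F}=O\big((\log n)^{-1/2}\big),
\]
by~\eqref{eq:range} and~\eqref{eq:par}. This proves Lemma~\ref{lem:inner}.\qed

\subsection{Proof of Lemma~\ref{lem:phase}}
Let $Z$ be Willie's output in the phase, and let $V=(V_1,\dots,V_J)$ be its restriction to the selected slots, divided into segments. Write $\sigma=(\sigma_1,\dots,\sigma_J)$, so that $H(\sigma)\le JS$.

\begin{claim}\label{cl:info}
In the ideal phase, $I(\sigma;V\mid U)\le2^{-\kappa}JS+o(T)$.
\end{claim}
\begin{proof}
Let $U^{(r)}$, $Z^{(r)}$ and $V^{(r)}$ be the parts of $U$, $Z$ and $V$ in region $r$. The pairs $(U^{(r)},Z^{(r)})$ are independent, and $\sigma$ is a function of $Z$. Hence $U^{(<r)}$ is independent of $(U^{(r)},V^{(r)},\sigma)$ given $Z^{(<r)}$. The chain rule gives
\begin{align}
H(V\mid\sigma,U)&\ge H(U,V\mid\sigma)-R\kappa\notag\\
&\ge\sum_rH\big(U^{(r)},V^{(r)}\mid\sigma,U^{(<r)},Z^{(<r)}\big)-R\kappa\notag\\
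&\ge\sum_rH\big(V^{(r)}\mid U^{(r)},\sigma,Z^{(<r)}\big)-R\kappa .\label{eq:ent}
\end{align}

For each value of $U^{(r)}$, the law of $Z^{(r)}$ differs from pure $Q_0$ noise by
\[
\V(Q_\rho^{\otimes s},Q_0^{\otimes s})\le\tfrac12\sqrt{(1+\chi\rho^2)^s-1}=o(1),
\]
by~\eqref{eq:phase}. Thus the law of $(U^{(r)},Z)$ is within $o(1)$ of the product of its marginals. We use the following continuity bound~\cite{Winter}: changing a joint law by $\theta$ in variational distance changes the conditional entropy of a variable with alphabet $\mathcal A$ by at most $2\theta\log|\mathcal A|+2$. Making $U^{(r)}$ independent of $Z$ therefore changes the $r$th term of~\eqref{eq:ent} by $o(s)$.

After this change, the term is the average, over the $2^\kappa$ classes of the region, of the entropy of a class given $(\sigma,Z^{(<r)})$. By subadditivity, it is at least $2^{-\kappa}H(Z^{(r)}\mid\sigma,Z^{(<r)})$. Summing over $r$ and using $R\kappa=o(T)$, we obtain
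\[
H(V\mid\sigma,U)\ge2^{-\kappa}H(Z\mid\sigma)-o(T)\ge2^{-\kappa}\big(H(Z\mid U)-JS\big)-o(T).
\]
Since $\rho\to0$, both $2^{-\kappa}H(Z\mid U)$ and $H(V\mid U)$ equal $TH(Q_0)+o(T)$. The claim follows.
\end{proof}

We turn this information bound into a memory bound by one-shot channel simulation~\cite{HJMR}, in the following form~\cite{LE}. Take a finite channel and an input law of full support, with mutual information $I$. There are a random variable $\Omega$, independent of the input, and a prefix-free description computed from the input and $\Omega$, with two properties. First, the description and $\Omega$ determine an output that has exactly the channel's conditional law for every input. Second, under the given input law, the description has expected length at most $I+\log(I+1)+5\le2I+6$.

Fix $U$ and $\sigma_1,\dots,\sigma_{j-1}$. The unselected slots of segment $j$ contain fresh $Q_0$ noise, so $\sigma_j$ is the output of a channel with input $V_j$. This channel is the same in the real and the ideal phase. In the ideal phase, $V_j$ has the full-support law $Q_\rho^{\otimes T/J}$ and is independent of $(U,\sigma_{<j})$. Apply the simulation theorem to this channel and input law, with an independent $\Omega$ for each $(j,U,\sigma_{<j})$.

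We obtain a randomized observer of the \emph{inner} code, whose random choices are $U$ and the variables $\Omega$. It stores the concatenation of the descriptions so far, from which it can recompute the simulated states. If their total length exceeds $c_0T-2$, it enters an absorbing overflow state. This observer has memory $c_0T$.

In the ideal phase, the expected total length without truncation is at most
\[
2\sum_jI(\sigma_j;V_j\mid U,\sigma_{<j})+6J\le2I(\sigma;V\mid U)+6J\le2Jc_1T+o(T),
\]
by the chain rule and Claim~\ref{cl:info}. By Markov's inequality, overflow has probability at most $\tau/2+o(1)$ in the ideal phase.

In both phases, the untruncated simulation produces $\sigma_J$ with its true law. For any set $\mathcal E$ of states, the event that $\sigma_J\in\mathcal E$ or overflow occurs is determined by the new observer's final state and random choices. Lemma~\ref{lem:inner} therefore gives
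\begin{align*}
\PP_{\rm real}(\sigma_J\in\mathcal E)&\le\PP_{\rm real}(\sigma_J\in\mathcal E\text{ or overflow})\\
&\le\PP_{\rm ideal}(\sigma_J\in\mathcal E\text{ or overflow})+o(1)\le\PP_{\rm ideal}(\sigma_J\in\mathcal E)+\tau .
\end{align*}
This proves Lemma~\ref{lem:phase}.\qed

\subsection{Proof of Lemma~\ref{lem:ideal}}
Let $\Lambda$ be the likelihood ratio of an ideal phase with respect to silence, and put
\[
\zeta^2=\chi\rho^2T2^{-\kappa}\le\chi w^2/(2^\kappa T).
\]
All expectations below are under silence. The ratio of a region is the average of $2^\kappa$ independent variables with mean $1$ and second moment $(1+\chi\rho^2)^s$. Since $\rho^2s\to0$,
\[
\E\Lambda^2=\Big(1+2^{-\kappa}\big((1+\chi\rho^2)^s-1\big)\Big)^R=\exp\big((1+o(1))\zeta^2\big).
\]
In phase $0$ we have $\zeta^2\le\chi b^4/T_0$, and in phases $1,\dots,\nu-1$ we have $\zeta^2=O(b^{-2})$. Each of these phases is thus within $o(1)$ of silence.

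In the last phase, $\zeta\le\Gamma\sqrt{\chi(1-\epsilon)}+o(1)$. Let $\Lambda_*$ be the likelihood ratio of independent Bernoulli($2^{-\kappa}\rho$) inputs in all its $2^\kappa T$ slots. Then
\[
\E\Lambda\Lambda_*=(1+\chi\rho^22^{-\kappa})^T,\qquad \E\Lambda_*^2=(1+\chi\rho^24^{-\kappa})^{2^\kappa T}.
\]
These two moments and $\E\Lambda^2$ all equal $e^{\zeta^2}+o(1)$, so $\E(\Lambda-\Lambda_*)^2\to0$. By the central limit theorem, $\ln\Lambda_*$ is asymptotically Gaussian with mean $-\zeta^2/2$ and variance $\zeta^2$. The distance of the last phase from silence is therefore
\[
\E(1-\Lambda)_+=\E(1-\Lambda_*)_++o(1)=1-2\bar\Phi(\zeta/2)+o(1)\le\delta'+o(1).
\]
Adding the contributions of the independent phases proves the lemma.\qed

\subsection{Completing the proof of covertness}
Choose $\tau>0$ with $2(\nu+1)\tau\le\min\{\delta-\delta',\epsilon\}$. By~\eqref{eq:phase}, there is $c>0$ such that $S\le c\min\{n,2^KB\}$ implies $S\le c_12^\kappa T$ in every phase.

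Fix the message, and replace the phases by ideal ones in the order $0,1,\dots,\nu$. Once the phases before $i$ are ideal, the key of phase $i$ is no longer transmitted. It is then uniform, and independent both of Willie's state at the start of phase $i$ and of the messages of phases $i,\dots,\nu$. Condition on that state and those messages. By Lemma~\ref{lem:phase}, replacing phase $i$ changes the law of his state at its end by at most $\tau$. Under this conditioning, the later outputs are independent of phase $i$, so the same bound holds for his final state.

For every message, Willie's final state is therefore within $(\nu+1)\tau$ of its law under $Q_{\rm ideal}$. The triangle inequality gives Property 4. Together with Lemma~\ref{lem:ideal}, it also shows that his final state is within $\delta$ of its law under silence, which is Property 3.

\section{Proof of Reliability}\label{sec:rel}
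\subsection{Probability of error of one strand}
Draw the public coefficients independently and uniformly, subject to $\alpha_{ij}\ne0$. Fix a strand and drop its index.

The slots marked by the true pair in a segment carry $1$, whether or not other strands also mark them. The logarithm of Bob's test statistic is thus a sum of $m$ independent bounded variables with mean $D$. If $a$ is large enough, Hoeffding's inequality shows that the true pair fails with probability at most $n^{-6}$.

Given the input, the average of $\ell_P$ over the framed slots of a segment has mean at most $1+LN/F=1+o(1)$. Except with probability $e^{-\Omega(mF)}$, this average is at most $1+\lambda L$ in every segment. Assume that this holds.

Condition on the true path, on the true arguments $\alpha_j\xi_j+\beta_jM_j+\gamma_j$, and on Bob's outputs. Because $\gamma_j$ is uniform, the pairs $(\alpha_j,\beta_j)$ remain independent, with their original laws. The argument of a wrong pair $(x,\mu)$ differs from the true one by $\alpha_j(x-\xi_j)+\beta_j(\mu-M_j)$. It therefore takes each value with probability at most $2\cdot2^{-k}$. By Markov's inequality, (G1) and~\eqref{eq:lambda}, the wrong pair passes with probability at most
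\[
2\cdot2^{-(D-\eta)m}(1+2\lambda L)^m\le2\cdot2^{-(D-2\eta)m}.
\]
These events are conditionally independent in different segments.

Given a neighbouring pair of a path, a pair has at most $2^{2\lceil\eta m\rceil}2^{(D-5\eta)m}\le4\cdot2^{(D-3\eta)m}$ possible values. Consider the paths that differ from the true one exactly on a nonempty set $\mathcal A$ of segments. If $\mathcal A$ omits some segment, we can build the path outward from the omitted segments, so there are at most $(4\cdot2^{(D-3\eta)m})^{|\mathcal A|}$ such paths. If $\mathcal A$ contains every segment, an additional factor $2^k$ covers the first state. Since $k=Am$ and $J\eta\ge A+\eta$, some wrong path passes with probability at most
\[
\sum_{0<|\mathcal A|<J}(8\cdot2^{-\eta m})^{|\mathcal A|}+2^{Am}(8\cdot2^{-\eta m})^J=O(2^{-\eta m})=O(n^{-6}).
\]
When Alice is silent, the argument of every pair is uniform and independent of the outputs. The second term then bounds the probability that any path passes.

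\subsection{Probability of error of the whole code}
A union bound over the $N\le n$ strands shows that the inner code's error probability for a uniform message and its false-alarm probability sum to $O(n^{-5})$, on average over the coefficients. Fix coefficients that attain this bound in each phase.

Bob's first mistake must be an error of an inner decoder that has the correct key. There are constantly many phases, so $P_{\rm err}\le n^{-4}$ for large $n$. This is Property 2, and it completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of the Converse}\label{sec:conv}
\subsection{The throughput cannot exceed $C$}
We follow the counting test used in~\cite{TB}, noting that it needs little memory. Fix $\Gamma'>\Gamma$ and let $\zeta=\Gamma'\sqrt\chi$. Willie counts the occurrences of each output symbol, and raises an alarm if
\[
(n\chi)^{-1/2}\sum_{t=1}^n(\ell_Q(Z_t)-1)>\zeta/2 .
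\]
His false-alarm probability tends to $\bar\Phi(\zeta/2)$. For an input of weight $w\ge\Gamma'\sqrt n$, the statistic has mean $w\sqrt{\chi/n}\ge\zeta$ and variance $1+O(w/n)$. He misses such an input with probability at most $\bar\Phi(\zeta/2)+o(1)$. This follows from the Berry--Esseen theorem if $w\le n^{3/4}$, and from Chebyshev's inequality otherwise. Covertness thus forces the weight to be less than $\Gamma'\sqrt n$ with probability at least $1-2\bar\Phi(\zeta/2)-\delta-o(1)$, which is bounded away from zero.

For these light inputs, Bob's likelihood ratio with respect to silence is at most $2^{\Gamma'D\sqrt n+n^{1/3}}$ with probability $1-o(1)$. Under the silent output law, his answer equals an independent uniform message with probability at most $1/|\MM|$. Since $P_{\rm err}\to0$, a change of measure gives
\[
2^{\Gamma'D\sqrt n+n^{1/3}}/|\MM|=\Omega(1).
\]
Letting $\Gamma'$ decrease to $\Gamma$ proves part 1 of Theorem~\ref{thm:conv}.

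\subsection{The memory threshold}
Running Bob's decoder once for each key would not give a good test, because some wrong key may produce a message from noise. Willie instead runs it twice for each key.

He passes each of his output symbols through the degrading channel twice, independently. This gives sequences $Y$ and $Y'$, each distributed like Bob's output. For every key $u$, he runs one copy of Bob on $Y$ and another on $Y'$. This takes $2^{K+1}B$ bits of memory. Alternatively, he can store all his outputs and do the same computation at the end.

Let $p_u(\mu)$ be the probability that Bob, with key $u$, outputs the message $\mu$ under silence. Call $(u,\mu)$ \emph{rare} if $p_u(\mu)\le t$, for a threshold $t$ chosen below. Willie raises an alarm if, for some $u$, both copies output the same message $\mu$ and $(u,\mu)$ is rare.

Under silence, the joint law of a symbol of $Z$ and the corresponding symbol of $Y$ is strictly positive. The hypercontractivity theorem of Ahlswede and G\'acs~\cite{AG} then provides $r\in(1,2)$, independent of $n$, such that $\|\E[f(Y)\mid Z]\|_2\le\|f(Y)\|_r$ for every $f\ge0$ on $\mathcal Y^n$. Put $\theta=2/r-1>0$. For $0\le f\le1$, it follows that
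\[
\E f(Y)f(Y')\le(\E f(Y))^{1+\theta}.
\]
Apply this with $f(y)$ equal to the probability that Bob, with key $u$, outputs $\mu$ on reading $y$. The false-alarm probability is at most
\[
\sum_{(u,\mu)\text{ rare}}p_u(\mu)^{1+\theta}\le2^Kt^\theta .
\]
Choose $t$ so that this equals $(1-\delta)/2$.

Each key has at most $1/t$ messages that are not rare. For a uniform message, Willie's probability of missed detection is therefore at most $2P_{\rm err}+1/(t|\MM|)$. Covertness requires $1/(t|\MM|)\ge(1-\delta)/2-o(1)$. Hence $\log|\MM|\le K/\theta+O(1)$, which proves part 2.\qed

\section{Conclusion and Future Directions}\label{sec:end}
A warden with the better channel forces a long key on Alice and Bob only if he can store a constant fraction of his observations. Against any warden with sublinear memory, a logarithmic key and polynomial time suffice to approach the covert capacity, for every message. More generally, in the range $B\ge n^{1/2+\epsilon}$, each key bit is worth a doubling of Bob's memory, until $2^KB$ reaches the block length.

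Our bounds leave the constant in the threshold undetermined. It would be interesting to know the exact fraction of his observations that Willie must keep. As in~\cite{ZBJ}, the decoder uses exhaustive search, and the degree of its running time is large. Here that degree grows as the gap to capacity shrinks, so these codes do not provide the inverse-polynomial gap asked for in~\cite{ZBJ}. Gaussian channels and wardens with quantum memory are natural next cases.

\appendix
We prove (G1). Fixing the polynomial $f$ only translates the arguments of the functions $h_t$, so it is enough to treat the walk. Let $\mathsf A$ be the normalized adjacency matrix, let $\mathbf u$ be the constant unit vector, and let $\mathsf D_t$ be the diagonal matrix with entries $h_t$. Write $\bar h_t$ for the average of $h_t$, so that $\|\mathsf D_t^{1/2}\mathbf u\|^2=\bar h_t$.

The eigenvalue bound gives $\mathsf A=(1-\lambda)\mathbf u\mathbf u^{\top}+\lambda\mathsf E$ with $\|\mathsf E\|\le1$. Hence
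\[
\|\mathsf D_t^{1/2}\mathsf A\mathsf D_{t+1}^{1/2}\|\le\sqrt{\bar h_t\bar h_{t+1}}+\lambda h_{\max}\le\sqrt{(\bar h_t+\lambda h_{\max})(\bar h_{t+1}+\lambda h_{\max})}.
\]
It follows that
\[
\E\prod_th_t(v_t)=\mathbf u^\top\mathsf D_1\mathsf A\mathsf D_2\cdots\mathsf A\mathsf D_m\mathbf u\le\prod_t(\bar h_t+\lambda h_{\max})\le(\bar h+\lambda h_{\max})^m,
\]
where the last step is the inequality of arithmetic and geometric means.\qed

\end{document}
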